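\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Long-time Dynamics of the Planar Patlak-Keller-Segel Equation\\ without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a non-negative global mild solution of the 2D Patlak-Keller-Segel equation with $L^1$ initial data, three properties are equivalent: the mass is less than $8\pi$; the supremum norm is $\mathrm{O}(t^{-1})$; the solution is asymptotic to the self-similar solution of the same mass in every $L^p$. This is the main theorem of a paper of Hsieh and Yu, and the convergence statement is due earlier to Nagai. Both proofs extract a limit of rescaled solutions and then identify a solution issued from a Dirac mass. We give a short proof that needs neither step. It bounds the $L^2$-distance to the self-similar profile directly by a truncated second moment, which obeys a linear differential inequality. The concentration comparison behind this bound is proved by a maximum principle at a single level set. The uniqueness of the profile comes out as a consequence. So does the optimal $L^2$ convergence rate, with an explicit constant, when the initial second moment is finite.
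\end{abstract}

\section{Introduction}

The classical Patlak-Keller-Segel equation \cite{P53,KS70} describes cells that diffuse and drift up the gradient of a chemical which they produce. In the plane, the cell density $u$ satisfies
\begin{equation}\label{pks}
\partial_t u=\Delta u-\nabla\cdot(uV_u)\quad\text{on }\R^2\times(0,\infty),\qquad V_u:=\nabla E_2*u,\qquad E_2(x):=-\frac1{2\pi}\log|x|.
\end{equation}
A function of the form $t^{-1}W(x/\sqrt t)$ solves \eqref{pks} exactly when
\begin{equation}\label{stat}
\Delta W+W+\tfrac12\,\xi\cdot\nabla W=\nabla\cdot(WV_W)\quad\text{on }\R^2.
\end{equation}
The free energy of this equation is
\[
\mathcal F[W]:=\int W\log W+\frac14\int|\xi|^2W-\frac12\int W\,E_2*W,
\]
and we call it finite when the three integrals converge absolutely.

\subsection{Existing research works}

Solutions of \eqref{pks} with non-negative $L^1$ data are global precisely when the mass $M$ is at most $8\pi$ \cite{W18}. For each $M\in(0,8\pi)$ there is a radial self-similar solution of mass $M$ \cite{NS04,BKLN06}. Blanchet-Dolbeault-Perthame \cite{BDP06} proved that it attracts solutions with finite entropy and finite second moment. Rates were obtained by Calvez-Carrillo \cite{CC12} in the radial case, and through spectral analysis by Campos-Dolbeault \cite{CD14} and Ega\~na Fern\'andez-Mischler \cite{EM16}.

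For data that are only integrable, two proofs of convergence are known to us. The first, and the closest to this article, is Nagai's \cite{N11a,N11b}; see also the recent account \cite{BC26}. Nagai derives decay estimates by the symmetrization method of D\'iaz-Nagai-Rakotoson \cite{DNR98}. He then takes limits of the rescaled solutions $k^2u(kx,k^2t)$ and identifies the limit, whose initial datum is $M\delta_0$, with the self-similar solution. The model for such an identification by symmetrization is the work of Gallagher-Gallay-Lions \cite{GGL05} on the Oseen vortex.

The second proof is by Hsieh-Yu \cite{HY20}, who also show that $t^{-1}$ decay forces $M<8\pi$. They obtain decay from a monotonicity formula and a blow-up argument, and $L^1$-compactness from a splitting of the Duhamel integral. They identify the limiting flow by the uniqueness theorem of Bedrossian-Masmoudi \cite{BM14} for measure data.

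\subsection{Main results}

We prove Theorem 1.1 of \cite{HY20} in full. The separate results of that paper in dimensions $n\geq3$ are not considered here.

\begin{thm}\label{main}
Let $u$ be a non-negative global mild solution of \eqref{pks} with initial datum $u_0\in L^1(\R^2)$ of mass $M>0$. The following are equivalent:
\begin{enumerate}
\item[$\mathrm 1.$] $M<8\pi$;
\item[$\mathrm 2.$] $\limsup_{t\to\infty}t\,\|u(t)\|_\infty<\infty$;
\item[$\mathrm 3.$] $M<8\pi$; equation \eqref{stat} has exactly one non-negative solution $G_M$ with mass $M$ and finite free energy; $G_M$ is strictly positive; and
\[
\lim_{t\to\infty}t^{1-\frac1p}\Big\|u(t)-\frac1t\,G_M\Big(\frac{\cdot}{\sqrt t}\Big)\Big\|_p=0\qquad\text{for every }1\le p\le\infty .
\]
\end{enumerate}
\end{thm}

\noindent Uniqueness holds among all distributional solutions $W$ of this kind, with $WV_W\in L^1_{\rm loc}$ so that \eqref{stat} has a meaning. Throughout the article we put
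\[
U(\xi,t):=t\,u(\sqrt t\,\xi,t).
\]
The quantities in Statements 2 and 3 are then $\|U(t)\|_\infty$ and $\|U(t)-G_M\|_p$.

\begin{rmk}\rm
For $M<8\pi$ and $a=G_M(0)$, the proof also gives
\begin{equation}\label{rate}
\|U(t)-G_M\|_2^2\le\frac{a(1+a)}{2t}\int|x|^2u_0\dd x\qquad\text{for all }t>0.
\end{equation}
The power of $t$ is optimal, as one sees by translating the self-similar solution in space. In \cite{EM16} the same rate is proved in $L^{4/3}$, with a non-explicit constant, for data with finite entropy and a finite moment of order greater than $3$.
\end{rmk}

\subsection{Methodology and structure of the article}

In Sect.\,2 we construct a radial profile $G$ of mass $M$ and show that $U(t)$ is never more concentrated than $G$. This gives the decay estimate. Comparisons of this kind are known \cite{DNR98,N11a,N11b,CD14}, and the use of the isoperimetric inequality in them goes back to Talenti \cite{T76}. We work with $\int(u-\lambda)_+$ and examine only one contact level $\lambda$. Thus no differential inequality or regularity theory for the rearranged solution is needed.

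In Sect.\,3 we deduce from the comparison that
\begin{equation}\label{key}
\|U-G\|_2^2\ \le\ 2\int G\,(G-U)\ \le\ A\int\varphi_\eps\,(U-G),
\end{equation}
where $A$ depends only on $M$, and $\varphi_\eps$ is a bounded approximation of $|\xi|^2$. This is a quantitative version of \cite[Sect.\,4]{GGL05}, where it is shown that a function less concentrated than a radially decreasing one, with the same mass and second moment, must equal it. That rigidity statement can be used only after passing to a limit. Inequality \eqref{key} applies to $U(t)$ itself, and the virial computation shows that its right-hand side becomes small. This removes the uniform derivative estimates, the compactness argument, the limiting flow and the uniqueness theory for Dirac data. The same virial computation gives $2\Rightarrow1$, without the blow-up theorem of \cite{W18}.

\subsection{Notations and standard facts}

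Integrals without a domain are over $\R^2$, and $B_r$ is the disk of radius $r$ centered at $0$. Radial functions are also written as functions of $r$. We set
\[
\kappa:=4M-\frac{M^2}{2\pi},\qquad \kappa_+:=\max\{\kappa,0\}.
\]
As in \cite{BM14}, a global mild solution satisfies $\sup_{0<t<T}\big(\|u(t)\|_1+t^{1/4}\|u(t)\|_{4/3}\big)<\infty$ for each finite $T$, is weak-$*$ continuous in $t\ge0$ as a measure, and obeys
\begin{equation}\label{duhamel}
u(t)=e^{(t-s)\Delta}u(s)-\int_s^t\nabla\cdot e^{(t-\tau)\Delta}(uV_u)(\tau)\dd\tau,\qquad0\le s<t.
\end{equation}
Apart from heat kernel bounds and interior elliptic regularity, we use only the following facts.
\begin{itemize}
\item A mild solution conserves mass, is smooth for $t>0$, and belongs to $C((0,\infty);W^{k,1}\cap W^{k,\infty})$ for every $k$. This is local-in-time regularity; see \cite[Theorem 1(i)]{BM14} and \cite[Theorem 2.2]{BC26}. In particular $u(x,t)\to0$ as $|x|\to\infty$, locally uniformly in $t>0$.
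\item A classical solution in $C([0,\infty);L^1)$ with $u$ and $uV_u$ bounded is mild. Indeed, the two sides of \eqref{duhamel} differ by a bounded solution of the heat equation with zero data.
\item For $f\in L^1\cap L^\infty$, splitting the convolution at distance $(\|f\|_1/\|f\|_\infty)^{1/2}$ gives
\begin{equation}\label{pot}
\|V_f\|_\infty\le\|f\|_1^{1/2}\|f\|_\infty^{1/2}.
\end{equation}
If also $f\nabla\varphi\in L^1$, then exchanging $x$ and $y$ gives
\begin{equation}\label{sym}
\int fV_f\cdot\nabla\varphi=-\frac1{4\pi}\iint\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^2}\,f(x)f(y)\dd x\dd y.
\end{equation}
\item The isoperimetric inequality holds in the form $4\pi\|\chi\|_2^2\le\|\nabla\chi\|_1^2$, for compactly supported Lipschitz functions $\chi$.
\end{itemize}

\section{Temporal decay estimate of global mild solutions}

In this section $0<M<8\pi$. We begin with the existence of a profile. This is known \cite{NS04,BKLN06}, and we include a shooting argument for completeness.

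\begin{lem}\label{profile}
Equation \eqref{stat} has a smooth, positive, radial solution $G$ with mass $M$ and finite free energy. With $a:=G(0)$ and $A:=a(1+a)/2$, it satisfies
\begin{equation}\label{Gprop}
G(r)\le ae^{-r^2/4},\qquad0<-G'(r)\le Are^{-r^2/4}\quad(r>0),\qquad\int|\xi|^2G=\kappa.
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
For $b\ge0$, the radial problem $\Delta w=-b-e^w$, $w(0)=0$, is the Volterra equation
\[
w(r)=-\frac{br^2}4-\int_0^rs\log\frac rs\;e^{w(s)}\dd s .
\]
The kernel is non-negative and locally bounded, and $e^w$ is Lipschitz on $w\le0$. By Picard iteration and Gronwall's lemma there is a unique global solution $w_b\le-br^2/4$, and it depends continuously on $b$. Hence $N(b):=\int e^{w_b(|x|)}\dd x$ is continuous for $b>0$, and $N(b)\le4\pi/b$. Since $e^{w_0}=(1+r^2/8)^{-2}$ has mass $8\pi$, Fatou's lemma gives $\liminf_{b\to0}N(b)\ge8\pi$. So $N(b)=M$ for some $b>0$.

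Put $G(r):=b^{-1}\exp w_b(r/\sqrt b)$. This function is smooth on $\R^2$, has mass $M$, and satisfies the first bound in \eqref{Gprop}. Moreover,
\[
-\frac{G'(r)}{G(r)}=\frac r2+\frac1{2\pi r}\int_{B_r}G\ \le\ \frac{(1+a)r}2,
\]
which gives the second bound. By Newton's theorem this identity reads $\nabla G=G\,(V_G-\xi/2)$, and its divergence is \eqref{stat}. Taking instead the scalar product with $\xi$, integrating, and using \eqref{sym}, we get $-2M=-\frac{M^2}{4\pi}-\frac12\int|\xi|^2G$. This is the last assertion of \eqref{Gprop}. The Gaussian bound makes $\mathcal F[G]$ finite.
\end{proof}

We fix one such $G$ for each $M$ and write $g(x,t):=t^{-1}G(x/\sqrt t)$. For $0\le f\in L^1$ and $\lambda\ge0$, define
\[
\mu_f(\lambda):=|\{f>\lambda\}|,\qquad H_f(\lambda):=\int(f-\lambda)_+=\int_\lambda^\infty\mu_f(\ell)\dd\ell .
\]
By scaling, $H_{g(t)}(\lambda)=H_G(\lambda t)$ and $H_{u(t)}(\lambda)=H_{U(t)}(\lambda t)$. The main result of this section is the following comparison.

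\begin{prop}\label{comparison}
If $u$ is as in Theorem \ref{main} and $M<8\pi$, then $H_{U(t)}(\lambda)\le H_G(\lambda)$ for all $t>0$ and $\lambda\ge0$.
\end{prop}

Its proof rests on a lemma about a single level.

\begin{lem}\label{contact}
Let $f,\gamma\ge0$ be smooth integrable functions on $\R^2$ that vanish at infinity, with $\gamma$ radial and $\gamma'(r)<0$ for $r>0$. If $H_f-H_\gamma$ has a positive local maximum at $\lambda>0$, then
\[
|\{f=\lambda\}|=0,\qquad\mu_f(\lambda)=\mu_\gamma(\lambda),\qquad\int_{\{f>\lambda\}}\Delta f\le\int_{\{\gamma>\lambda\}}\Delta\gamma .
\]
\end{lem}

\begin{proof}[\bf Proof]
The left derivative of $H_f-H_\gamma$ at $\lambda$ is non-negative and the right derivative is non-positive. As the level sets of $\gamma$ are null, this means
\[
|\{f\ge\lambda\}|\le\mu_\gamma(\lambda)\le|\{f>\lambda\}|,
\]
which proves the first two claims. The common value is positive because $H_f(\lambda)>0$. Thus $\{\gamma>\lambda\}=B_r$ with $r>0$.

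For all small $h>0$, maximality gives $\int_\lambda^{\lambda+h}(\mu_f-\mu_\gamma)\ge0$. Hence $\mu_f(\lambda+h)\ge\mu_\gamma(\lambda+h)$ along some sequence $h\downarrow0$. Along this sequence, the set $S_h:=\{\lambda<f\le\lambda+h\}$ satisfies
\[
\frac{|S_h|}h\le\frac{\mu_\gamma(\lambda)-\mu_\gamma(\lambda+h)}h\longrightarrow\frac{2\pi r}{|\gamma'(r)|}.
\]
The function $\chi_h:=\min\{1,(f-\lambda)_+/h\}$ has compact support, and $\nabla\chi_h=h^{-1}\mathbf 1_{S_h}\nabla f$ almost everywhere. The isoperimetric and Cauchy-Schwarz inequalities give
\[
4\pi\|\chi_h\|_2^2\le\|\nabla\chi_h\|_1^2\le|S_h|\int|\nabla\chi_h|^2=\frac{|S_h|}h\int\chi_h\,(-\Delta f).
\]
As $h\downarrow0$, $\chi_h$ increases to $\mathbf 1_{\{f>\lambda\}}$, and the left-hand side tends to $4\pi^2r^2$. Therefore
\[
-\int_{\{f>\lambda\}}\Delta f\ \ge\ 2\pi r\,|\gamma'(r)|=-\int_{B_r}\Delta\gamma.\qedhere
\]
\end{proof}

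\begin{proof}[\bf Proof of Proposition \ref{comparison}]
Suppose that $\lambda,t>0$ and that $\{u(t)=\lambda\}$ is null. For times near $t$, the functions $(u-\lambda)_+$ are supported in one compact set. By dominated convergence, $H_u(\lambda)$ is differentiable in time at $t$, with derivative $\int_{\{u>\lambda\}}\partial_tu$. Since $\nabla\cdot V_u=-u$,
\[
\int_{\{u>\lambda\}}\nabla\cdot(uV_u)=\int\nabla\cdot\big((u-\lambda)_+V_u\big)+\lambda\int_{\{u>\lambda\}}\nabla\cdot V_u=-\lambda\int_{\{u>\lambda\}}u .
\]
It follows that
\begin{equation}\label{Ht}
\partial_tH_u(\lambda)=\int_{\{u>\lambda\}}\Delta u+\lambda H_u(\lambda)+\lambda^2\mu_u(\lambda).
\end{equation}
The same identity holds for $g$.

Fix $s,T>0$ and a number $L$ greater than the supremum of $u$ on $\R^2\times[s,s+T]$. The function
\[
Z(\lambda,t):=H_{u(s+t)}(\lambda)-H_G(\lambda t)
\]
is continuous on $[0,L]\times[0,T]$. It is non-positive when $\lambda=0$ or $t=0$, because $H_G(0)=M$. It is also non-positive when $\lambda=L$.

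If $Z$ were positive somewhere, $e^{-Lt}Z$ would have a positive maximum at a point with $0<\lambda<L$ and $0<t\le T$. Lemma \ref{contact} applies there with $f=u(s+t)$ and $\gamma=g(t)$. Subtracting the two identities \eqref{Ht}, we find $\partial_tZ\le\lambda Z<LZ$ at that point. But maximality in $t$ requires $\partial_tZ\ge LZ$. Hence $Z\le0$.

We have shown that $H_{u(t)}(\lambda)\le H_G(\lambda(t-s))$ whenever $0<s<t$ and $\lambda\ge0$. Letting $s\to0$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of $1\Rightarrow2$ in Theorem \ref{main}]
Proposition \ref{comparison} gives $H_{U(t)}(a)\le H_G(a)=0$. That is,
\begin{equation}\label{decay}
t\,\|u(t)\|_\infty\le a\qquad\text{for all }t>0,
\end{equation}
and Statement 2 follows.
\end{proof}

\section{Long-time stability}

The aim of this section is to prove the following proposition and to finish the proof of Theorem \ref{main}.

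\begin{prop}\label{convergence}
If $u$ is as in Theorem \ref{main} and $M<8\pi$, then $\|U(t)-G\|_p\to0$ as $t\to\infty$, for every $1\le p\le\infty$.
\end{prop}

\subsection{A truncated second moment}

Localizing the virial identity through \eqref{sym} is a standard device; see for instance \cite{SS02,HY20}. For $\eps>0$ we use
\[
\varphi_\eps(x):=\frac{1-e^{-\eps|x|^2}}\eps\le\min\Big\{|x|^2,\frac1\eps\Big\},\qquad\omega_\eps(t):=\int\varphi_\eps\Big(\frac x{\sqrt t}\Big)u_0(x)\dd x .
\]
For fixed $\eps$, dominated convergence gives $\omega_\eps(t)\to0$ as $t\to\infty$.

\begin{lem}\label{moment}
Let $u$ be as in Theorem \ref{main}, with any mass $M>0$. Then
\[
\int\varphi_\eps\,U(t)\le e^{M\eps}\big(\kappa_++\omega_\eps(t)\big)\qquad\text{for all }\eps,t>0.
\]
\end{lem}

\begin{proof}[\bf Proof]
With $q=\eps|x|^2$, the eigenvalues of $D^2\varphi_\eps(x)$ are $2e^{-q}$ and $(2-4q)e^{-q}$. Since $qe^{-q}\le1-e^{-q}=\eps\varphi_\eps(x)$, both lie between $2-6\eps\varphi_\eps(x)$ and $2$. As $\varphi_\eps$ is radially increasing, it is at most $\varphi_\eps(x)+\varphi_\eps(y)$ on the segment from $x$ to $y$. Hence
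\[
\Delta\varphi_\eps\le4,\qquad\frac{(\nabla\varphi_\eps(x)-\nabla\varphi_\eps(y))\cdot(x-y)}{|x-y|^2}\ge2-6\eps\big(\varphi_\eps(x)+\varphi_\eps(y)\big).
\]
By \eqref{pks} and \eqref{sym}, the function $I(t):=\int\varphi_\eps u(t)$ therefore satisfies
\[
I'\le4M-\frac1{4\pi}\big(2M^2-12\eps MI\big)\le\kappa_++M\eps I\qquad\text{for }t>0.
\]
It is continuous at $t=0$, because mass is conserved and $\varphi_\eps-1/\eps$ vanishes at infinity. Thus $I(t)\le e^{M\eps t}(I(0)+\kappa_+t)$. For a given $t$, apply this with $\eps/t$ in place of $\eps$, note that $\varphi_{\eps/t}(x)=t\,\varphi_\eps(x/\sqrt t)$, and divide by $t$.
\end{proof}

\begin{proof}[\bf Proof of $2\Rightarrow1$ in Theorem \ref{main}]
If $M\ge8\pi$, then $\kappa_+=0$, and Lemma \ref{moment} gives $\int\varphi_1U(t)\to0$. For every $r>0$,
\[
M\le\pi r^2\|U(t)\|_\infty+\frac1{\varphi_1(r)}\int\varphi_1U(t).
\]
So $\liminf_{t\to\infty}\|U(t)\|_\infty\ge M/(\pi r^2)$ for every $r>0$, and Statement 2 fails.
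\end{proof}

\subsection{Proof of Proposition \ref{convergence}}

\textbf{Step 1. Convergence in $L^2$.} Write $U=U(t)$. Since $\int f^2=2\int_0^\infty H_f(\lambda)\dd\lambda$, Proposition \ref{comparison} gives $\int U^2\le\int G^2$. Expanding $\|U-G\|_2^2$, we obtain the first inequality in \eqref{key}.

For $r>0$ and $\lambda=G(r)$, the same proposition gives
\[
\int_{B_r}(U-\lambda)\le H_U(\lambda)\le H_G(\lambda)=\int_{B_r}(G-\lambda).
\]
As $U$ and $G$ have equal mass, it follows that $\int_{|\xi|>r}(U-G)\ge0$. Let $0<\eps\le1/4$. By \eqref{Gprop} and $\varphi_\eps'(r)=2re^{-\eps r^2}$, the bounded radial function $P:=2G+A\varphi_\eps$ is non-decreasing. Hence
\[
\int P\,(U-G)=\int_0^\infty P'(r)\int_{|\xi|>r}(U-G)\dd\xi\dd r\ge0 .
\]
This is the second inequality in \eqref{key}. Combining \eqref{key} with Lemma \ref{moment}, we arrive at
\begin{equation}\label{L2}
\|U(t)-G\|_2^2\le A\Big(e^{M\eps}\kappa-\int\varphi_\eps G\Big)+Ae^{M\eps}\,\omega_\eps(t).
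\end{equation}
The first term on the right tends to $0$ with $\eps$, because $\int\varphi_\eps G\to\int|\xi|^2G=\kappa$. Letting $t\to\infty$ and then $\eps\to0$ proves convergence in $L^2$. If instead we fix $t$, use $\omega_\eps(t)\le t^{-1}\int|x|^2u_0$, and let $\eps\to0$ in \eqref{L2}, we get \eqref{rate}.

\medskip
\noindent\textbf{Step 2. The other exponents.} Let $0<\theta\le1/2$ and $s=(1-\theta)t$. By \eqref{decay}, \eqref{Gprop} and \eqref{pot}, both $|uV_u|$ and $|gV_g|$ are at most $M^{1/2}(2a/t)^{3/2}$ on $\R^2\times[s,t]$. Subtract the formulas \eqref{duhamel} for $u$ and $g$, and use
\[
\|e^{\tau\Delta}f\|_\infty\le C\tau^{-1/2}\|f\|_2,\qquad\|\nabla e^{\tau\Delta}f\|_\infty\le C\tau^{-1/2}\|f\|_\infty .
\]
Since $\|u(s)-g(s)\|_2=s^{-1/2}\|U(s)-G\|_2$, multiplication by $t$ yields
\[
\|U(t)-G\|_\infty\le C\theta^{-1/2}\,\|U((1-\theta)t)-G\|_2+CM^{1/2}a^{3/2}\,\theta^{1/2},
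\]
with an absolute constant $C$. Letting $t\to\infty$ and then $\theta\to0$ settles $p=\infty$. Next, $\|U(t)-G\|_1=2\int(G-U(t))_+\to0$ by dominated convergence. Interpolation gives the remaining exponents.\qed

\subsection{Uniqueness of the profile}

\begin{lem}\label{unique}
Let $W\ge0$ be a distributional solution of \eqref{stat} with mass $M\in(0,8\pi)$ and finite free energy. Then $W=G$.
\end{lem}

\begin{proof}[\bf Proof]
We show that $W$ is bounded, so that it generates a mild solution, and then apply Proposition \ref{convergence}.

The equation reads $\Delta W=\nabla\cdot F$, with $F:=W(V_W-\xi/2)\in L^1_{\rm loc}$. Local estimates for the kernel $\nabla E_2$ give, in turn, $W\in L^{3/2}_{\rm loc}$, $V_W\in L^6_{\rm loc}$, $F\in L^{6/5}_{\rm loc}$ and $W\in L^3_{\rm loc}$. Then $V_W$, and after it $W$, are locally H\"older continuous. By Schauder theory $W$ is smooth.

Young's inequality $W(\eta)\log\frac1{|\xi-\eta|}\le|W\log W|(\eta)+\frac1{|\xi-\eta|}$, integrated over $|\xi-\eta|<1$, shows that $E_2*W$ is bounded above. Thus $\sigma:=\exp(E_2*W-|\xi|^2/4)$ is positive, bounded and integrable. In terms of $h:=1+W/\sigma$, equation \eqref{stat} is $\nabla\cdot(\sigma\nabla h)=0$. We now use the usual logarithmic cut-off argument. Testing with $\zeta^2/h$, where $\zeta\in C_c^\infty$, and applying the Cauchy-Schwarz inequality, we get
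\[
\int\sigma\zeta^2|\nabla\log h|^2\le4\int\sigma|\nabla\zeta|^2 .
\]
Take $\zeta=1$ on $B_R$ with $|\nabla\zeta|\le1/R$, and let $R\to\infty$. It follows that $h$ is constant. So $W$ is a multiple of $\sigma$, and is bounded.

Now $u(x,t):=(1+t)^{-1}W(x/\sqrt{1+t})$ is a bounded classical solution of \eqref{pks} in $C([0,\infty);L^1)$, and $uV_u$ is bounded by \eqref{pot}. It is therefore a global mild solution of mass $M$. Its rescaling $U(t)$ converges pointwise to $W$ by its definition, and to $G$ by Proposition \ref{convergence}. Hence $W=G$.
\end{proof}

\begin{proof}[\bf Proof of $1\Leftrightarrow3$ in Theorem \ref{main}]
If $M<8\pi$, then Lemma \ref{profile}, Proposition \ref{convergence} and Lemma \ref{unique} give Statement 3 with $G_M=G$. Conversely, Statement 3 contains Statement 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM14} J. Bedrossian and N. Masmoudi, Existence, uniqueness and Lipschitz dependence for Patlak-Keller-Segel and Navier-Stokes in $\R^2$ with measure-valued initial data, \emph{Arch. Ration. Mech. Anal.} 214 (2014), 717--801.

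\bibitem{BKLN06} P. Biler, G. Karch, P. Lauren\c{c}ot and T. Nadzieja, The $8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane, \emph{Math. Methods Appl. Sci.} 29 (2006), 1563--1583.

\bibitem{BDP06} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions, \emph{Electron. J. Differential Equations} (2006), No. 44.

\bibitem{BC26} F. Buseghin and C. Collot, Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller-Segel system, arXiv:2606.20870.

\bibitem{CC12} V. Calvez and J. A. Carrillo, Refined asymptotics for the subcritical Keller-Segel system and related functional inequalities, \emph{Proc. Amer. Math. Soc.} 140 (2012), 3515--3530.

\bibitem{CD14} J. F. Campos and J. Dolbeault, Asymptotic estimates for the parabolic-elliptic Keller-Segel model in the plane, \emph{Comm. Partial Differential Equations} 39 (2014), 806--841.

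\bibitem{DNR98} J. I. D\'iaz, T. Nagai and J.-M. Rakotoson, Symmetrization techniques on unbounded domains: application to a chemotaxis system on $\R^N$, \emph{J. Differential Equations} 145 (1998), 156--183.

\bibitem{EM16} G. Ega\~na Fern\'andez and S. Mischler, Uniqueness and long time asymptotic for the Keller-Segel equation: the parabolic-elliptic case, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 1159--1194.

\bibitem{GGL05} I. Gallagher, Th. Gallay and P.-L. Lions, On the uniqueness of the solution of the two-dimensional Navier-Stokes equation with a Dirac mass as initial vorticity, \emph{Math. Nachr.} 278 (2005), 1665--1672.

\bibitem{HY20} C.-Y. Hsieh and Y. Yu, Long-time dynamics of classical Patlak-Keller-Segel equation, arXiv:2009.01550.

\bibitem{KS70} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970), 399--415.

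\bibitem{N11a} T. Nagai, Global existence and decay estimates of solutions to a parabolic-elliptic system of drift-diffusion type in $\R^2$, \emph{Differential Integral Equations} 24 (2011), 29--68.

\bibitem{N11b} T. Nagai, Convergence to self-similar solutions for a parabolic-elliptic system of drift-diffusion type in $\R^2$, \emph{Adv. Differential Equations} 16 (2011), 839--866.

\bibitem{NS04} Y. Naito and T. Suzuki, Self-similar solutions to a nonlinear parabolic-elliptic system, \emph{Taiwanese J. Math.} 8 (2004), 43--55.

\bibitem{P53} C. S. Patlak, Random walk with persistence and external bias, \emph{Bull. Math. Biophys.} 15 (1953), 311--338.

\bibitem{SS02} T. Senba and T. Suzuki, Weak solutions to a parabolic-elliptic system of chemotaxis, \emph{J. Funct. Anal.} 191 (2002), 17--51.

\bibitem{T76} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976), 697--718.

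\bibitem{W18} D. Wei, Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation, \emph{J. Funct. Anal.} 274 (2018), 388--401.

\end{thebibliography}

\end{document}
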